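\documentclass[12pt,reqno]{amsart}
\usepackage[textheight=22cm,textwidth=16.6cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hA}{\widehat A}

\begin{document}

\title[The optimal dimension for $1<p<2$]{Stable solutions to $p$-Laplace equations with $1<p<2$: the optimal dimension in two classes of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$, radial stable solutions of $-\Delta_pu=f(u)$ are bounded when $n<p+4p/(p-1)$, and this range is optimal. For nonradial solutions and general $f\geq0$, Cabr\'e, Miraglio, and Sanch\'on reached $n<5p$ and asked whether extremal solutions are bounded in the whole radial range.

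We give a positive answer, for every $p\in(1,2)$, in two classes of domains. The first consists of the uniformly convex domains of double revolution in $\R^k\times\R^m$ with $k,m\geq\max\{2,n/5\}$. There we bound stable solutions for every positive $f\in C^1$. The second consists of all domains in a $C^1$ neighborhood of the ball that does not depend on $f$. There, for nondecreasing $f$, we obtain the sharp pointwise estimates of the radial theory in every dimension. Both results come from showing that solutions, stable or not, become radial at small scales. The question remains open in general domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $1<p<2$ and $\Omega\subset\R^n$, $n\geq2$, is a smooth bounded domain with outer unit normal $N$. For a positive function $f\in C^1([0,+\infty))$ we study
\begin{equation}\label{Dir}
-\Delta_pu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
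\end{equation}
A \emph{regular solution} is a bounded weak solution in $W^{1,p}_0(\Omega)$. It belongs to $C^{1,\vartheta}(\overline\Omega)$ by \cite{DiB,T,Lie}. It is \emph{stable} if
\[
\int_\Omega f'(u)\xi^2\,dx\leq\int_{\{\nabla u\neq0\}}\left\{|\nabla u|^{p-2}|\nabla\xi|^2+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla\xi)^2\right\}dx
\]
for all $\xi\in W^{1,2}_0(\Omega)$ with $\int_\Omega|\nabla u|^{p-2}|\nabla\xi|^2dx<\infty$.

The regularity of stable solutions depends on how $n$ compares with
\[
n_p:=p+\frac{4p}{p-1}.
\]
For the exponential nonlinearity, Garc\'ia-Azorero, Peral, and Puel \cite{GPP} obtained boundedness when $n<n_p$. When $n\geq n_p$, the singular function $-p\log|x|$ is a limit of stable regular solutions in the ball. Cabr\'e, Capella, and Sanch\'on \cite{CCS} showed that the threshold for radial solutions is $n_p$ for every nonlinearity.

For nonradial solutions of the semilinear equation, the optimal range $n\leq9$ was reached by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}. Their assumptions on $f$ have since been relaxed in \cite{HZZ,Le}, and Xiao \cite{X} has obtained the optimal range for the fractional Laplacian with convex $f$. Cabr\'e, Miraglio, and Sanch\'on \cite{CMS} treated the $p$-Laplacian. Their interior estimate is optimal for exponents $p\geq2$, but for $1<p<2$ it requires
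\begin{equation}\label{5p}
n<5p .
\end{equation}
The same restriction appears in the recent extension \cite{Luo} to variable coefficients. If $f$ is increasing and convex, an earlier theorem of Sanch\'on \cite{San} covers
\begin{equation}\label{San}
n\leq p+\frac{2p}{p-1}\left(1+\sqrt{2-p}\right).
\end{equation}
For each $p\in(1,2)$, some dimension $n<n_p$ satisfies neither \eqref{5p} nor \eqref{San}. Without convexity the gap is large: for $p=1.1$, condition \eqref{5p} means $n\leq5$, while $n<n_p$ means $n\leq45$. Whether extremal solutions are bounded for all $n<n_p$ is one of the open problems of \cite{CMS}. We solve it here in two classes of domains.

\subsection{Main results}
Write $\R^n=\R^k\times\R^m$. Following Cabr\'e and Ros-Oton \cite{CR}, who studied this class for the Laplacian, we say that $\Omega$ is a \emph{domain of double revolution} if it is invariant under $O(k)\times O(m)$. By \emph{uniformly convex} we mean convex with positive principal curvatures. Our first theorem needs neither monotonicity nor convexity of $f$, and $\Omega$ may be far from a ball.

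\begin{theorem}\label{thm_double}
Let $1<p<2$ and $n<n_p$. Let $\Omega\subset\R^k\times\R^m$ be a smooth, bounded, uniformly convex domain of double revolution with
\begin{equation}\label{km}
\min\{k,m\}\geq\max\{2,n/5\}.
\end{equation}
Let $u$ be a stable regular solution of \eqref{Dir}, with $f\in C^1$ positive.

Then,
\begin{equation}\label{Linfty}
\|u\|_{L^\infty(\Omega)}\leq C\|u\|_{L^1(\Omega)},
\end{equation}
where $C$ depends only on $\Omega$ and $p$.
\end{theorem}

For $n\leq10$, condition \eqref{km} allows all $k,m\geq2$.

The second class has no symmetry. We call $\Omega$ \emph{$\delta$-round, with center $y$ and radius $\rho$}, if
\[
|x-y-\rho N(x)|\leq\delta\rho\qquad\text{for all }x\in\partial\Omega .
\]
Unless otherwise stated, $y=0$ and $\rho=1$. In that case $B_{1-\delta}\subset\Omega\subset B_{1+\delta}$. The condition expresses $C^1$ closeness to the ball and does not imply convexity. Set
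\[
\alpha:=\frac1p\left(p+2+2\sqrt{\frac{n-1}{p-1}}-n\right),
\]
a number with the same sign as $n_p-n$.

\begin{theorem}\label{thm_ball}
Let $1<p<2$ and $n\geq2$. There are positive constants $\delta$ and $C$, depending only on $n$ and $p$, with the following property. Let $\Omega$ be $\delta$-round, let $f$ be smooth, positive, and nondecreasing, and let $u$ be a stable regular solution of \eqref{Dir}.

Then, $u$ has a unique maximum point $x_0$, and
\begin{equation}\label{grad}
|\nabla u(x)|\leq C\|u\|_{L^1(\Omega)}|x-x_0|^{\alpha-1}\qquad\text{for }0<|x-x_0|\leq1/2 .
\end{equation}
Moreover, for $x\in\Omega\setminus\{x_0\}$,
\begin{equation}\label{three}
u(x)\leq C\|u\|_{L^1(\Omega)}\cdot
\begin{cases}
1&\text{if }n<n_p,\\
1+\big|\log|x-x_0|\big|&\text{if }n=n_p,\\
|x-x_0|^{\alpha}&\text{if }n>n_p.
\end{cases}
\end{equation}
\end{theorem}

The essential point is that $\delta$ does not depend on $f$. The rates in \eqref{three} are those of the explicit singular solutions in the ball \cite{GPP,CS}. In particular, in these domains we cover the critical dimension and obtain the sharp $L^q$ exponents of \cite{CCS}. Both questions were left open in \cite{CMS} for nonradial solutions.

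Theorem \ref{thm_ball} rests on the following result, which does not assume stability.

\begin{theorem}\label{thm_round}
Let $1<p<2$ and $n\geq2$. There are positive constants $\delta_1$, $\gamma\leq1$, and $C$, depending only on $n$ and $p$, with the following property. Let $\Omega$ be $\delta$-round with $\delta\leq\delta_1$, let $f$ be smooth, positive, and nondecreasing, and let $u$ be any regular solution of \eqref{Dir}.

Then, $u$ has a unique maximum point $x_0$, and $|x_0|\leq C\delta$. For $0<|x-x_0|\leq1/2$ we have $\nabla u(x)\neq0$ and
\begin{equation}\label{angle}
\left|\frac{\nabla u(x)}{|\nabla u(x)|}+\frac{x-x_0}{|x-x_0|}\right|\leq C\delta\,|x-x_0|^\gamma .
\end{equation}
\end{theorem}

This fails for $p=2$, since the torsion function of an ellipsoid has homothetic level sets.

\subsection{Application: regularity of extremal solutions}
Assume that $f\in C^1$ satisfies
\begin{equation}\label{hyp}
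f(0)>0,\qquad f'>0,\qquad\lim_{t\to+\infty}f(t)/t^{p-1}=+\infty ,
\end{equation}
and consider \eqref{Dir} with $\lambda f$ in place of $f$. By \cite[Theorem 1.4]{CS}, there is $\lambda^*\in(0,+\infty)$ such that this problem has a smallest regular solution $u_\lambda$ for $0<\lambda<\lambda^*$, and no regular solution for $\lambda>\lambda^*$. The functions $u_\lambda$ are stable and increase with $\lambda$. Let $u^*$ be their limit as $\lambda\uparrow\lambda^*$.

\begin{corollary}\label{cor}
Let $1<p<2$ and $n<n_p$, let $f\in C^1$ satisfy \eqref{hyp}, and let $\Omega$ be as in Theorem \ref{thm_double} or as in Theorem \ref{thm_ball}. Then, $u^*$ is bounded and is a regular solution.
\end{corollary}

The ball belongs to both classes, so the condition $n<n_p$ cannot be improved.

\subsection{Remaining open questions}
Our results fall short of a full answer to the question in \cite{CMS}. We do not treat general convex domains, not even for convex $f$, and we do not prove an interior estimate for arbitrary stable solutions. We also do not know whether $n/5$ can be removed from \eqref{km}.

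\subsection{Main ingredients in the proofs}
The stability inequality of \cite{CMS}, recalled in Lemma~\ref{lem_stab}, is sharp where $\nabla u$ is radial. For $p<2$ it loses where $\nabla u$ is tilted, and this loss is the origin of \eqref{5p}. We show that the equation itself, without stability, controls the tilt.

In a domain of double revolution, the level sets have two principal curvatures $\kappa_1,\kappa_2$ in the directions of revolution. The difference $1/\kappa_1-1/\kappa_2$ solves an equation in divergence form that does not contain $f$. We test it with a power of order $n/3$ and add an integration by parts along level sets. This bounds the tilt against a weight more singular than the critical one, $|x|^{p-n}$.

Near a ball we use an improvement of flatness argument in the spirit of De Giorgi. Moving planes bound the tilt at all interior points. After linearization, the first spherical harmonic is a translation. The higher ones decay faster than $|x|$, because $f$ is nondecreasing and $p<2$.

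Two tools are borrowed. Bounding the tilt by Aleksandrov reflection is an idea of Chow and Gulliver \cite{ChG} for curvature flows. The equation for a quotient of derivatives is familiar from the work on De Giorgi's conjecture; see \cite{AC}.

\subsection{Structure of the paper}
Section \ref{sec_prel} collects three preliminary lemmata. Section \ref{sec_double} proves Theorem \ref{thm_double}. Section \ref{sec_round} proves Theorems \ref{thm_round} and \ref{thm_ball}, and Section \ref{sec_extr} proves Corollary \ref{cor}.

\section{Reflections, Jacobi fields, and stability}\label{sec_prel}

Let $u$ be a regular solution of \eqref{Dir}. We write $r=|x|$, $w=|\nabla u|$ and, where $w>0$,
\[
\nu=-\frac{\nabla u}{w},\qquad\hA=I-(2-p)\,\nu\otimes\nu,\qquad A=w^{p-2}\hA,\qquad\Theta^2=1-\frac{u_r^2}{w^2}.
\]
We use the following results of \cite{DS,T}, summarized in \cite[Remark 2.2]{CMS}. In $\{w>0\}$ the function $u$ is $C^2$ and locally $W^{3,q}$ for all $q<\infty$. In addition,
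\begin{equation}\label{reg}
w^{p-2}|D^2u|^2\in L^1_{\rm loc}(\Omega),\qquad\nabla u\in W^{1,2}_{\rm loc}(\Omega),\qquad w^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\Omega).
\end{equation}

For a unit vector $e$, let $R_e$ be the reflection across $e^\perp$, and define
\[
\Lambda(e):=\tfrac12\max\left\{(x+\tilde x)\cdot e\ :\ x,\tilde x\in\partial\Omega,\ N(\tilde x)=R_eN(x)\right\}.
\]
By compactness of $\partial\Omega$, the function $\Lambda$ is upper semicontinuous.

\begin{lemma}\label{lem_refl}
Let $x\in\Omega$ and $|e|=1$.
\begin{itemize}
\item[(i)] If $x\cdot e>\ell>\Lambda(e)$, then $u(x)\leq u(x-2(x\cdot e-\ell)e)$. In particular, $\partial_eu(x)\leq0$.
\item[(ii)] If $\nabla u(x)\neq0$ and $e\cdot\nabla u(x)=0$, then $x\cdot e\leq\Lambda(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Decrease $\ell$ from $\sup_\Omega x\cdot e$ until, for the first time, either the reflected cap is internally tangent to $\partial\Omega$, or the plane $\{x\cdot e=\ell\}$ is orthogonal to $\partial\Omega$. The moving planes theorem \cite{DP}, \cite[Theorem 1.5]{DS} gives the first inequality in (i) up to this position. There, we have two points $x,\tilde x\in\partial\Omega$, possibly equal, with $N(\tilde x)=R_eN(x)$ and $(x+\tilde x)\cdot e=2\ell$. Hence this position is at most $\Lambda(e)$, which proves (i).

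If (ii) failed, we would have $x\cdot\tilde e>\Lambda(\tilde e)$, and thus $\tilde e\cdot\nabla u(x)\leq0$, for all unit vectors $\tilde e$ near $e$. This is false for $\tilde e$ parallel to $e+\e\nabla u(x)$.
\end{proof}

A \emph{Killing field} is a field $X=Bx+z$ with $B$ antisymmetric and $z\in\R^n$.

\begin{lemma}\label{lem_wr}
Let $v=X\cdot\nabla u$ and $\tilde v=\tilde X\cdot\nabla u$, where $X$ and $\tilde X$ are Killing fields. Then,
\[
\int_{\{w>0\}}(\tilde vA\nabla v-vA\nabla\tilde v)\cdot\nabla\chi\,dx=0\qquad\text{for all }\chi\in C_c^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Let $S=w^{p-2}\nabla u$. By \eqref{reg}, the field $(X\cdot\nabla)S-BS$ is in $L^2_{\rm loc}$. It equals $A\nabla v$ in $\{w>0\}$ and vanishes a.e.\ in $\{w=0\}$. Its divergence is $X\cdot\nabla\dv S=-f'(u)v$. Test this identity with $\tilde v\chi$, exchange $v$ and $\tilde v$, and subtract.
\end{proof}

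The next lemma is our only direct use of stability.

\begin{lemma}\label{lem_stab}
Let $u$ be stable, and let $\eta=\eta(r)\geq0$ be Lipschitz and compactly supported in a ball $B_\rho\subset\Omega$. Then,
\begin{equation}\label{stab}
\int w^p\left\{(n-1)\eta^2-(p-1)(\eta+r\eta')^2\right\}dx\leq C\int w^p\,\Theta^2\,r|\eta'|\left(\eta+r|\eta'|\right)dx,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For radial $\eta$, and with $c=1-\Theta^2$, the inequality of \cite[Lemma 2.5]{CMS} reads
\[
\int w^p\left\{(n-p)\eta^2+2(1-pc)\,r\eta\eta'-c\left(1-(2-p)c\right)(r\eta')^2\right\}dx\leq0 .
\]
At $c=1$ the expression in braces is the one in \eqref{stab}. Move the difference to the right-hand side.
\end{proof}

\section{The key estimate in domains of double revolution}\label{sec_double}

In this section $\Omega$ is as in Theorem \ref{thm_double}, and $\rho>0$ is such that $B_{4\rho}\subset\Omega$. The main step is the following bound on the tilt. It holds for all regular solutions.

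\begin{proposition}\label{prop_key}
Assume $6\leq n\leq n_p$ and \eqref{km}. Let $a>n-p$ be sufficiently close to $n-p$, depending only on $n$ and $p$, and let $q=(a+4)/3$. Then, every regular solution of \eqref{Dir} satisfies
\[
\int_{B_\rho}w^p\,\Theta^q\,r^{-a}\,dx\leq C\int_{B_{2\rho}}w^p\,dx,
\]
where $C$ depends only on $\Omega$, $p$, and $a$.
\end{proposition}

We prepare the proof with three lemmata. Write $x=(x',x'')\in\R^k\times\R^m$, $s=|x'|$, and $t=|x''|$. The inverse Gauss map $x(N)$ of $\partial\Omega$ is Lipschitz, and
\[
\Lambda(e)=\tfrac12\max_{|N|=1}\,\big(x(N)+x(R_eN)\big)\cdot e
\]
is therefore Lipschitz in $e$. If $e'=0$ or $e''=0$, then $x(R_eN)=R_ex(N)$ and $\Lambda(e)=0$. Hence, for some constant $K$ depending only on $\Omega$,
\begin{equation}\label{Lam}
\Lambda(e)\leq K|e'||e''| .
\end{equation}
By Lemma \ref{lem_refl}(i), $u$ depends only on $(s,t)$, and $u_s,u_t\leq0$. In particular $u(0)=\max u$.

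We now work in the $(s,t)$ plane, with the measure $d\mu=s^{k-1}t^{m-1}ds\,dt$ and the corresponding divergence $\dv_\mu$. Let $G$ be the part of $\Omega$ where $s$, $t$, and $w$ are positive. In $G$ we write
\[
\nu=(\cos\varphi,\sin\varphi),\qquad\tau=(-\sin\varphi,\cos\varphi),\qquad\varphi\in[0,\pi/2],
\]
and we define
\begin{gather*}
h=s\cos\varphi+t\sin\varphi,\qquad g=s\sin\varphi-t\cos\varphi,\qquad c_\varphi=\cos\varphi\sin\varphi,\\
\kappa_0=\partial_\tau\varphi,\qquad\kappa_1=\frac{\cos\varphi}{s},\qquad\kappa_2=\frac{\sin\varphi}{t},\qquad\beta=\partial_\nu\varphi .
\end{gather*}
Thus $g^2+h^2=r^2$ and $|g|=r\Theta$.

\begin{lemma}\label{lem_d}
In $G$ we have $c_\varphi>0$, and the function $d:=g/c_\varphi=1/\kappa_1-1/\kappa_2$ satisfies $|d|\leq K$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_refl}(ii) and \eqref{Lam} with $e=\pm(-\sin\varphi\,x'/s,\ \cos\varphi\,x''/t)$. This gives $|g|\leq Kc_\varphi$. If $c_\varphi=0$, then $|g|$ equals $s$ or $t$, a contradiction.
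\end{proof}

\begin{lemma}\label{lem_eq}
In $G$ we have
\begin{equation}\label{eqd}
\dv_\mu\big(w^pc_\varphi^2\hA\nabla d\big)=w^pc_\varphi^2\,d\left\{3\kappa_0^2+3(p-1)\beta^2+(k-1)\kappa_1^2+(m-1)\kappa_2^2\right\}.
\end{equation}
Moreover, for every Lipschitz function $Z$ with compact support in $G$,
\begin{equation}\label{tang}
\int w^p\left\{\partial_\tau Z+Z\left((p-1)\beta-(k-1)\frac{\sin\varphi}s+(m-1)\frac{\cos\varphi}t\right)\right\}d\mu=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\dv_\mu(A\nabla\,\cdot\,)+f'(u)$. We differentiate the equation along $\partial_s$, $\partial_t$, and $t\partial_s-s\partial_t$. Since $tu_s-su_t=wg$, we obtain
\[
Lu_s=\frac{k-1}{s^2}w^{p-2}u_s,\qquad Lu_t=\frac{m-1}{t^2}w^{p-2}u_t,\qquad L(wg)=\left(\frac{k-1}{s^2}+\frac{m-1}{t^2}\right)w^{p-1}g .
\]
Let $\Psi=wc_\varphi=P(u_s,u_t)$, where $P(\xi)=\xi_1\xi_2/|\xi|$ is homogeneous of degree one. At $\xi=(u_s,u_t)$ we have $\xi_1P_{\xi_1}=P\sin^2\varphi$, $\xi_2P_{\xi_2}=P\cos^2\varphi$, and $D^2P=-3Pw^{-2}\tau\otimes\tau$. The chain rule then gives
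\[
L\Psi=w^{p-2}\Psi\left\{(k-1)\frac{\sin^2\varphi}{s^2}+(m-1)\frac{\cos^2\varphi}{t^2}-3\kappa_0^2-3(p-1)\beta^2\right\}.
\]
As $wg=\Psi d$, we have $\dv_\mu(\Psi^2A\nabla d)=\Psi L(wg)-wg\,L\Psi$. This is \eqref{eqd}.

Since $w\nu$ is a gradient, $\partial_\tau\log w=\beta$. The unweighted divergence of $\tau$ is $-\beta$. Hence \eqref{tang} is the identity $\int\dv_\mu(w^pZ\tau)\,d\mu=0$.
\end{proof}

With $q=(a+4)/3$, we set
\begin{equation}\label{AB}
b=a+q-2,\qquad\mathsf A=n+1-\frac{(p-1)b^2}{4(q-1)},\qquad\mathsf B=3a+1-2n+\frac{p-1}3 .
\end{equation}

\begin{lemma}\label{lem_num}
Assume $6\leq n\leq n_p$ and \eqref{km}. If $a$ is sufficiently close to $n-p$, then
\begin{equation}\label{num}
\mathsf A>0\qquad\text{and}\qquad\mathsf B^2<4j(\mathsf A+n-2-j)\quad\text{for }j=k-1\text{ and }j=m-1 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity it is enough to take $a=n-p$, which is larger than $4$. Write $\epsilon=p-1$ and $z=\epsilon(\frac43a-2)$. We have
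\[
\frac{b^2}{4(q-1)}=\frac13\left(4a-8+\frac9{a+1}\right)\leq\frac43a-2 ,
\]
and so $\mathsf A\geq n+1-z$. Since $\mathsf B=n-2-\frac83\epsilon$,
\[
\mathsf B^2+4z=(n-2)^2-\tfrac83\epsilon+\tfrac{16}9\epsilon^2\leq(n-2)^2 .
\]
It follows that
\begin{equation}\label{Dj}
4j(\mathsf A+n-2-j)-\mathsf B^2\geq4j(2n-1-j)-4(j-1)z-(n-2)^2 .
\end{equation}

If $n\leq10$, then $z\leq\frac43n-\frac{10}3<n+1$. If $n\geq11$, then $n\leq n_p=5+\epsilon+4/\epsilon$ forces $\epsilon\leq4/5$. Using $\epsilon a\leq4p$, we get $z\leq\frac{16}3+\frac{10}3\epsilon\leq8$. In both cases $\mathsf A>0$.

Let $j_0=\max\{1,n/5-1\}$. Both $k-1$ and $m-1$ lie in $[j_0,n-2-j_0]$. Since $\mathsf A>0$, the minimum of $j(\mathsf A+n-2-j)$ on this interval is attained at $j_0$. For $6\leq n\leq10$, the right-hand side of \eqref{Dj} at $j_0=1$ is $12n-12-n^2>0$. For $n\geq11$, at $j_0=n/5-1$ it is at least $\frac{11}{25}n^2-\frac{48}5n+60$. This is positive, since its discriminant is negative.
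\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Take $a\in(n-p,n)$ for which \eqref{num} holds, and note that $q>2$.

\medskip
\textbf{Step 1.} We combine the two identities of Lemma \ref{lem_eq}. For $0<\sigma<\rho$ let
\[
R=\max\{r,\sigma\},\qquad\psi=c_\varphi^2|d|^qR^{-b},\qquad D=\nabla d/d ,
\]
and let $D_\tau,D_\nu$ be the components of $D$ along $\tau$ and $\nu$. Since $q>2$, all integrands below extend by zero to $\{d=0\}$. Let $\eta$ be Lipschitz with compact support in $G$. We test \eqref{eqd} with $|d|^{q-2}d\,R^{-b}\eta^2$, and we add \eqref{tang} with
\[
Z=-2g\psi R^{-2}\eta^2=-2g^3|d|^{q-2}R^{-b-2}\eta^2 .
\]
In the computation we use
\[
\partial_\tau g=h\kappa_0-1,\qquad\frac{g\sin\varphi}s=1-h\kappa_1,\qquad-\frac{g\cos\varphi}t=1-h\kappa_2 .
\]
Setting $(\mu_0,\mu_1,\mu_2)=(3,k-1,m-1)$, so that $\sum\mu_i=n+1$, we arrive at
\begin{equation}\label{sum}
\int w^p\psi\,T\eta^2\,d\mu=\int w^p\psi\left\{4gR^{-2}\partial_\tau\eta-2\hA D\cdot\nabla\eta\right\}\eta\,d\mu ,
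\end{equation}
where
\begin{align*}
T={}&(q-1)\left(D_\tau^2+(p-1)D_\nu^2\right)-b\,\hA D\cdot\nabla\log R+3(p-1)\beta^2+\sum_i\mu_i\kappa_i^2\\
&+\frac2{R^2}\Big\{\sum_i\mu_i(1-h\kappa_i)-(q-2)gD_\tau-(p-1)g\beta+(b+2)g\,\partial_\tau\log R\Big\}.
\end{align*}

\medskip
\textbf{Step 2.} We claim that, for some $c>0$ depending only on $n$, $p$, and $a$,
\begin{equation}\label{coer}
T\geq c\left(|D|^2+R^{-2}\right).
\end{equation}
This is a pointwise algebraic inequality, in which we regard $D$, $\kappa_0$, and $\beta$ as free variables. By scaling we may assume $r=1$.

\smallskip
\textit{Case 1: $r>\sigma$.} Here $\partial_\tau\log R=-g$ and $\partial_\nu\log R=h$. The choice of $q$ gives $b-2(q-2)=2(q-1)$. Also, $\kappa_i^2+2(1-h\kappa_i)=(\kappa_i-h)^2+h^2+2g^2$. Therefore
\begin{align*}
T={}&(q-1)(D_\tau^2+2gD_\tau)+(p-1)\left\{(q-1)D_\nu^2-bhD_\nu\right\}+(p-1)(3\beta^2-2g\beta)\\
&-2(a+q)g^2+(n+1)(h^2+2g^2)+\sum_i\mu_i(\kappa_i-h)^2 .
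\end{align*}
Completing the squares in $D_\tau$, $D_\nu$, and $\beta$, we get
\begin{equation}\label{Tlow}
T\geq\mathsf Ah^2-\mathsf Bg^2+(k-1)(\kappa_1-h)^2+(m-1)(\kappa_2-h)^2 .
\end{equation}

A direct computation gives $\kappa_1-h=-gt/s$ and $\kappa_2-h=gs/t$. Assume $g>0$; the case $g<0$ is the same with $k$ and $m$ exchanged. Since $\kappa_1\geq0$, we have $(\kappa_1-h)^2\leq h^2$. Since $|\kappa_1-h||\kappa_2-h|=g^2$, for $0<\e<\mathsf A$ the right-hand side of \eqref{Tlow} is at least
\[
\e h^2+\left\{2\sqrt{(\mathsf A-\e+k-1)(m-1)}-\mathsf B\right\}g^2 .
\]
By \eqref{num} with $j=m-1$, this has a positive lower bound if $\e$ is small. Finally, setting aside a small multiple of $|D|^2$ before completing the squares changes $\mathsf A$ and $\mathsf B$ only slightly. This proves \eqref{coer} in Case 1.

\smallskip
\textit{Case 2: $r<\sigma$.} Now $\nabla R=0$ and $\ell:=2/R^2\in(0,2]$. We have
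\[
\kappa_i^2+\ell(1-h\kappa_i)\geq\frac\ell2,\qquad 3\beta^2-\ell g\beta\geq-\frac\ell6,\qquad\frac{q-1}2D_\tau^2-\ell(q-2)gD_\tau\geq-\ell(q-2).
\]
As $q-2\leq(n-2)/3$, it follows that $T\geq\frac{q-1}2\hA D\cdot D+\frac{n+6}6\,\ell$. This proves the claim.

\medskip
\textbf{Step 3.} From \eqref{sum}, \eqref{coer}, $|g|\leq R$, and Young's inequality, we deduce
\begin{equation}\label{cacc}
\int w^p\psi R^{-2}\eta^2\,d\mu\leq C\int w^p\psi\,|\nabla\eta|^2\,d\mu ,
\end{equation}
with $C$ independent of $\sigma$. For fixed $\sigma$ the function $\psi$ is bounded, by Lemma \ref{lem_d}.

We choose $\eta=\zeta\,\phi(w/\e)\,\chi_i$. Here $\zeta$ is a radial cut-off, equal to $1$ in $B_\rho$ and supported in $B_{2\rho}$. The function $\phi$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The functions $0\leq\chi_i\leq1$ vanish near $\{st=0\}$, tend to $1$ a.e., and satisfy $\int_{B_{2\rho}}|\nabla\chi_i|^2dx\to0$. They exist because $k,m\geq2$.

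We first let $i\to\infty$ and then $\e\downarrow0$. The term produced by $\phi$ is bounded by a constant times
\[
\int_{B_{2\rho}\cap\{\e<w<2\e\}}w^{p-2}|D^2u|^2\,dx ,
\]
which tends to zero by \eqref{reg}. By Fatou's lemma, \eqref{cacc} thus holds with $\eta=\zeta$, the integrals being taken over $G$. Its right-hand side is then at most $C\int_{B_{2\rho}}w^p\,dx$, uniformly in $\sigma$. We let $\sigma\downarrow0$ and conclude, since
\[
c_\varphi^2|d|^qr^{-b-2}\geq|g|^qr^{-a-q}=\Theta^qr^{-a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_double}]
If $n\leq5$, then $n<5p$ and the result is contained in \cite[Corollary 1.2]{CMS}. Let $n\geq6$. At $a=n-p$,
\[
2c_0:=n-1-(p-1)\left(\frac a2-1\right)^2=a\left(p-\frac{(p-1)a}4\right),
\]
which is positive precisely because $n<n_p$. Fix $a>n-p$ so close to $n-p$ that the first expression is still positive and Proposition \ref{prop_key} applies.

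We use Lemma \ref{lem_stab} with $\eta=\max\{r,\sigma\}^{-a/2}\zeta$, where $\zeta$ is the cut-off above. In $B_\sigma$, the integrand on the left of \eqref{stab} is $(n-p)\sigma^{-a}w^p$, and the one on the right vanishes. In $B_\rho\setminus B_\sigma$, the former is $2c_0w^pr^{-a}$, and the latter is at most
\[
C\Theta^2w^pr^{-a}\leq(c_0+C\Theta^q)\,w^pr^{-a}.
\]
Proposition \ref{prop_key} then yields
\[
\int_{B_\sigma}w^p\,dx\leq C\sigma^a\int_{B_{2\rho}}w^p\,dx\qquad\text{for all }\sigma<\rho .
\]
By Poincar\'e's inequality, the averages of $u$ over $B_\sigma$ and $B_{\sigma/2}$ differ by at most $C\sigma^{(a-n+p)/p}\|\nabla u\|_{L^p(B_{2\rho})}$. Summing over dyadic radii, we obtain
\[
\|u\|_{L^\infty(\Omega)}=u(0)\leq C\left(\|u\|_{L^1(B_\rho)}+\|\nabla u\|_{L^p(B_{2\rho})}\right).
\]
Finally, $\|\nabla u\|_{L^p(B_{2\rho})}\leq C\|u\|_{L^1(B_{4\rho})}$ by \cite[Theorem 1.1]{CMS}, an estimate that holds for stable solutions in every dimension when $f\geq0$.
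\end{proof}

\section{Improvement of roundness. Pointwise estimates near a ball}\label{sec_round}

Let $\mathcal C_\delta$ be the set of regular solutions of \eqref{Dir} for some $\delta$-round domain and some smooth, positive, nondecreasing $f$. Constants in this section depend only on $n$ and $p$ unless otherwise stated. We write $\omega=x/r$, and $x\wedge\xi$ denotes the vector with components $x_i\xi_j-x_j\xi_i$, $i<j$.

Since $(N+R_eN)\cdot e=0$, a $\delta$-round domain satisfies $\Lambda\leq\delta$. Hence, for $u\in\mathcal C_\delta$ and $x\in\Omega$, Lemma \ref{lem_refl} gives
\begin{gather}
u(x)\leq u(\tilde x)\qquad\text{whenever }|\tilde x|<|x|-2\delta,\label{mono}\\
|x\wedge\nabla u(x)|\leq\delta\,|\nabla u(x)| .\label{tilt}
\end{gather}
We measure the size of $u$ by
\[
M:=\left(\int_\Omega f(u)\,dx\right)^{1/(p-1)}.
\]
The function $u/M$ is again in $\mathcal C_\delta$, and it has $M=1$.

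If $|x|>4\delta$, then $u\geq u(x)$ in $B_{|x|/2}$ by \eqref{mono}. This bounds $f(u(x))$ in terms of $M$. It also bounds $u(x)$, if we test the equation with $\min\{u,u(x)\}$ and use Poincar\'e's inequality. Thus,
\begin{equation}\label{sup}
u(x)^{p-1}+f(u(x))\leq CM^{p-1}|x|^{-n}\qquad\text{for }x\in\Omega,\ |x|>4\delta .
\end{equation}

\begin{lemma}\label{lem_comp}
Let $u_j\in\mathcal C_{\delta_j}$, with $\delta_j\to0$ and $M=1$. Then, a subsequence converges in $C^1_{\rm loc}(B_1\setminus\{0\})$ to a radial function $U$. The function $W=-U'$ is locally Lipschitz in $(0,1)$ and satisfies
\begin{equation}\label{W}
r\leq|\partial B_1|\,W^{p-1}\leq r^{1-n},\qquad-\frac{n-1}{p-1}\leq\frac{rW'}W\leq\frac1{p-1}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Compactness follows from \eqref{sup} and the interior $C^{1,\vartheta}$ estimates \cite{DiB,T}. The limit is radial by \eqref{tilt}, and nonincreasing by \eqref{mono}. By the divergence theorem,
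\[
\int_{B_r}f_j(u_j)\,dx\longrightarrow\Phi(r):=|\partial B_1|\,r^{n-1}W(r)^{p-1}.
\]
The function $\Phi$ is nondecreasing. By \eqref{sup}, it is locally Lipschitz and $\Phi(1^-)=1$.

Let $r<r'<r''<1$. Since $f_j$ is nondecreasing, \eqref{mono} shows that, for large $j$, the average of $f_j(u_j)$ over $B_{r''}\setminus B_{r'}$ is at most its average over $B_r$. It follows that $0\leq r\Phi'\leq n\Phi$ a.e. Hence $r^n\leq\Phi\leq1$, and \eqref{W} follows.
\end{proof}

Arguing by contradiction, we deduce the following. For each $\theta\in(0,1/8]$ there is $C_\theta$ such that, if $\delta$ is small enough depending on $\theta$, every $u\in\mathcal C_\delta$ satisfies
\begin{equation}\label{two}
C_\theta^{-1}M\leq-u_r\leq w\leq C_\theta M\qquad\text{for }\theta/4\leq r\leq3/4 .
\end{equation}

\begin{proposition}\label{prop_impr}
There are $\theta\in(0,1/8]$, $\delta_0>0$, and $C_0$ with the following property. For every $u\in\mathcal C_\delta$ with $0<\delta\leq\delta_0$, there exist $t>0$ and $y\in\R^n$, with $|y|\leq C_0\delta$, such that $\{u>t\}$ is a smooth domain which is $\frac\delta2$-round with center $y$ and radius $\theta$.
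\end{proposition}

\begin{proof}
The constants $C_0$ and $\theta$ are chosen in Steps 2 and 4, independently of the sequence below. Suppose that the statement fails along a sequence $u_j\in\mathcal C_{\delta_j}$ with $\delta_j\to0$ and $M=1$. We may assume that $u_j\to U$ as in Lemma \ref{lem_comp}. Then $w_j\to W$ and $\nu_j\to\omega$ locally uniformly in $B_1\setminus\{0\}$. Define
\[
Z_j:=\delta_j^{-1}\,x\wedge\nu_j ,
\]
so that $|Z_j|\leq1$ by \eqref{tilt}.

\medskip
\textbf{Step 1.} We pass to the limit in $Z_j$. Fix a unit vector $e$. By Lemma \ref{lem_wr} with $\tilde X=e$, the components of $Z_j/(\nu_j\cdot e)$ and of $\nu_j/(\nu_j\cdot e)$ solve
\[
\dv\big(w_j^p(\nu_j\cdot e)^2\hA_j\nabla v\big)=0 .
\]
On compact subsets of $B_1\cap\{x\cdot e>0\}$, and for large $j$, these equations are uniformly elliptic and the solutions are uniformly bounded. The estimates of Caccioppoli and De Giorgi bound them locally in $H^1$ and in a H\"older space. Since $|\nu_j|=1$, the same bounds hold for $\nu_j$, and then for $Z_j$. Along a subsequence, $Z_j\to Z$ and $\nu_j\to\omega$ locally uniformly, and weakly in $H^1_{\rm loc}$, in $B_1\setminus\{0\}$.

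Let $\hA_0=I-(2-p)\,\omega\otimes\omega$ and $\omega_e=\omega\cdot e$. The terms containing $\nabla w_j$ cancel in Lemma \ref{lem_wr}, and in the limit we get
\begin{equation}\label{limwr}
\int W^p\left(\omega_e\hA_0\nabla Z-Z\hA_0\nabla\omega_e\right)\cdot\nabla\chi\,dx=0
\end{equation}
for every $\chi\in C_c^\infty(B_1)$ that is constant near the origin. The function $\omega_e$ solves
\begin{equation}\label{lin}
\dv\big(W^p\hA_0\nabla v\big)+\frac{n-1}{r^2}W^pv=0\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
Taking $\chi=\phi/\omega_e$ in \eqref{limwr}, with $\phi$ supported in $\{x\cdot e>0\}$, we see that $Z$ solves \eqref{lin} as well.

\medskip
\textbf{Step 2.} We identify the first two terms of the expansion of $Z$ in spherical harmonics. On each sphere $\partial B_r$, the function $WZ$ is the uniform limit of $-\delta_j^{-1}x\wedge\nabla u_j$. The operator $x\wedge\nabla$ commutes with the projections onto spherical harmonics. Therefore $Z$ has zero mean on $\partial B_r$, and its component of degree one has the form $\omega\wedge z(r)$ with $z(r)\in\R^n$.

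For radial $\chi$, identity \eqref{limwr} becomes $\int W^p\chi'(r)\,\omega_e\,\partial_rZ\,dx=0$. Here $\chi'$ is an arbitrary function in $C_c^\infty(0,1)$ and $e$ is arbitrary. Hence $z$ does not depend on $r$. Since $|Z|\leq1$, we have $|z|\leq C_0$ for a dimensional constant $C_0$.

\medskip
\textbf{Step 3.} We claim that $\widetilde Z:=Z-\omega\wedge z$ satisfies, for some $\mu>1$,
\begin{equation}\label{decay}
|\widetilde Z(x)|\leq C|x|^\mu\qquad\text{for }0<|x|\leq1/4 .
\end{equation}
The function $\widetilde Z$ is bounded, solves \eqref{lin}, and contains only harmonics of degree $i\geq2$. Let $\zeta(r)$ be the coefficient of one of them, and set $\varpi=r^{n-1}W^p$. Then
\begin{equation}\label{ode}
(p-1)(\varpi\zeta')'=\frac{\Gamma}{r^2}\,\varpi\zeta,\qquad\Gamma=i(i+n-2)-(n-1)\geq n+1 .
\end{equation}
The power $r^\mu$ is a supersolution of \eqref{ode} provided that
\begin{equation}\label{super}
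(p-1)\,\mu\left(\mu-1+\frac{r\varpi'}{\varpi}\right)\leq n+1\quad\text{a.e.}
\end{equation}
By \eqref{W},
\[
-(n-1)\leq(p-1)\frac{r\varpi'}\varpi\leq(p-1)n+1<n+1 .
\]
The strict inequality is where we use $p<2$. It follows that \eqref{super} holds for some $\mu>1$, and also with $\mu$ replaced by some $-\mu'<0$. Both exponents depend only on $n$ and $p$.

Since $\zeta$ is bounded, the maximum principle gives
\[
|\zeta(r)|\leq|\zeta(1/2)|(2r)^\mu+\e r^{-\mu'}\qquad\text{in }(0,1/2],\text{ for all }\e>0 .
\]
We let $\e\downarrow0$ and use Parseval's identity to get $\|\widetilde Z(r\,\cdot)\|_{L^2(\partial B_1)}\leq Cr^\mu$. By \eqref{W}, the values of $W$ are comparable on each dyadic annulus. Thus the local boundedness estimate for \eqref{lin} holds uniformly at all scales, and \eqref{decay} follows.

\medskip
\textbf{Step 4.} Let $y_j=-\delta_jz$. Then $\delta_j^{-1}(x-y_j)\wedge\nu_j=Z_j+z\wedge\nu_j\to\widetilde Z$. Hence, for large $j$,
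\begin{equation}\label{better}
|(x-y_j)\wedge\nu_j|\leq C\delta_j\theta^\mu\qquad\text{for }\theta/2\leq|x|\leq2\theta ,
\end{equation}
with $C$ independent of $\theta$.

Let $t_j=u_j(y_j+\theta e_1)$, which tends to $U(\theta)$. Since $U'<0$, the $C^1$ convergence and \eqref{mono} show that, for large $j$, the set $\{u_j>t_j\}$ is bounded by a graph
\[
\{y_j+\varrho(\xi)\xi\ :\ |\xi|=1\}
\]
contained in the annulus of \eqref{better}. This graph is smooth, because $f_j$ is smooth and $\nabla u_j\neq0$ on it. Its outer normal is $\nu_j$, and $\varrho(e_1)=\theta$.

The tangent of the angle between $\xi$ and $\nu_j$ equals $|\nabla\log\varrho|$. By \eqref{better}, this quantity and $|\xi-\nu_j|$ are at most $C\delta_j\theta^{\mu-1}$. Therefore $|\varrho-\theta|\leq C\delta_j\theta^\mu$, and
\[
|x-y_j-\theta\nu_j|\leq C_1\delta_j\theta^\mu\qquad\text{on }\partial\{u_j>t_j\},
\]
where $C_1$ depends only on $n$ and $p$. If $\theta$ is chosen so that $C_1\theta^{\mu-1}\leq1/2$, we reach a contradiction.
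\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_round}]
Let $\delta_1\leq\delta_0$ be so small that \eqref{two} holds and $2C_0\delta_1\leq\theta/4$. Iterating Proposition \ref{prop_impr}, we find levels $0=t_0<t_1<\dots$ and points $y_0=0,y_1,\dots$ such that
\[
u^{(i)}(x):=u(y_i+\theta^ix)-t_i
\]
belongs to $\mathcal C_{2^{-i}\delta}$ on the rescaled set $\{u>t_i\}$, and $|y_{i+1}-y_i|\leq C_02^{-i}\delta\theta^i$. The points $y_i$ converge to a point $x_0$, with
\[
|x_0-y_i|\leq2C_02^{-i}\delta\theta^i .
\]
The sets $\{u>t_i\}$ shrink to $x_0$, and each of them contains all maximum points of $u$. Hence $x_0$ is the only maximum point.

Let $\mathcal A_i=\{\theta^{i+1}/2<|x-x_0|\leq\theta^i/2\}$. If $x\in\mathcal A_i$, then $(x-y_i)/\theta^i$ lies in the annulus of \eqref{two}. Applying \eqref{tilt} and \eqref{two} to $u^{(i)}$, we find that $\nabla u(x)\neq0$ and that the left-hand side of \eqref{angle} is at most $C2^{-i}\delta$. This proves \eqref{angle}, with $\gamma$ defined by $\theta^\gamma=1/2$. For later use, we note that \eqref{two} also gives
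\begin{equation}\label{harn}
\sup_{\mathcal A_i}w\leq C\inf_{\mathcal A_i}w\qquad\text{for all }i\geq0 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ball}]
By \eqref{two} and $u\geq0$, we have $M\leq C\|u\|_{L^1(\Omega)}$. From now on we take the origin at $x_0$. Then $\Theta\leq C\delta r^\gamma$ in $B_{1/2}$ by \eqref{angle}, and $w\leq CM$ in $B_{1/2}\setminus B_{1/4}$ by \eqref{two}.

Let $\kappa=\sqrt{(n-1)/(p-1)}>1$ and $0<\sigma<1/4$. We apply Lemma \ref{lem_stab} with
\[
\eta(r)=r^{-1-\kappa}e^{r^\gamma}\qquad\text{for }\sigma\leq r\leq1/4 ,
\]
extended as a constant in $B_\sigma$ and cut off in $B_{1/2}\setminus B_{1/4}$. For $\sigma<r<1/4$,
\[
(n-1)\eta^2-(p-1)(\eta+r\eta')^2=(p-1)\left\{\kappa^2-(\kappa-\gamma r^\gamma)^2\right\}\eta^2\geq(p-1)\kappa\gamma\,r^\gamma\eta^2 .
\]
In the same region, the integrand on the right of \eqref{stab} is at most $C\delta^2r^{2\gamma}\eta^2w^p$. It is therefore absorbed if $\delta$ is small, depending only on $n$ and $p$. The ball $B_\sigma$ contributes $(n-p)\eta(\sigma)^2\int_{B_\sigma}w^p\,dx$ to the left-hand side, and nothing to the right-hand side. We conclude that
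\[
\int_{B_\sigma}w^p\,dx\leq CM^p\sigma^{2+2\kappa}.
\]
This extends to all $\sigma\leq1/2$. Together with \eqref{harn}, it gives $w\leq CMr^{(2+2\kappa-n)/p}$, which is \eqref{grad}.

Outside $B_{1/4}$ we have $u\leq CM$ by \eqref{sup}. Integrating \eqref{grad} along rays, we obtain \eqref{three}.
\end{proof}

\section{Extremal solutions}\label{sec_extr}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{Step 1.} We check that $u_\lambda$ satisfies \eqref{Linfty} with a constant independent of $\lambda$. For the domains of Theorem \ref{thm_double} this is immediate.

Theorem \ref{thm_ball} asks $f$ to be smooth, so in that case we approximate. Extend $f$ to a positive $C^1$ function with $f'>0$ on $[-1,\infty)$. Define $f_j(t)=\int f(t-\sigma/j)\phi(\sigma)\,d\sigma$, where $\phi$ is a smooth probability density supported in $(0,1)$. The functions $f_j$ are smooth, satisfy \eqref{hyp}, and increase to $f$.

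For $\lambda<\lambda'<\lambda^*$, the function $u_{\lambda'}$ is a supersolution for $\lambda'f_j$. Hence $\lambda$ is below the extremal parameter of $f_j$. The smallest solutions for $\lambda f_j$ are thus stable, and they increase to a regular solution for $\lambda f$ lying below $u_\lambda$. By minimality this limit is $u_\lambda$, and \eqref{Linfty} passes to the limit.

\medskip
\textbf{Step 2.} Let $\lambda\geq\lambda^*/2$, $u=u_\lambda$, and $H=\|u\|_{L^\infty(\Omega)}$. By \eqref{Linfty}, there are $c>0$ and a compact set $E\subset\Omega$, both independent of $\lambda$, such that $|E\cap\{u>cH\}|\geq c$.

Let $\zeta\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ on $E$. Testing the equation with $(2H-u)\zeta^p$ and using Young's inequality, we get $\lambda\int_Ef(u)\,dx\leq CH^{p-1}$. Since $f$ is increasing,
\[
\lambda^*f(cH)\leq CH^{p-1}.
\]
By \eqref{hyp}, $H$ is bounded independently of $\lambda$. The global $C^{1,\vartheta}$ estimates of \cite{Lie} now allow us to let $\lambda\uparrow\lambda^*$ in the equation.
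\end{proof}

\end{document}
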